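\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vt}{\vartheta}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Sharp uniform expansions for the order derivatives of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform expansions with elementary coefficients and exact remainders are derived for $\partial J_\nu(z)/\partial\nu$ and $\partial Y_\nu(z)/\partial\nu$, and for the associated integrals of products of Bessel functions. Two-sided error bounds are proved for all $\nu>0$, all $z>0$ and any number of terms. For the integrals of $J_\nu^2(z)/z$ and $Y_\nu^2(z)/z$ the error is smaller than the first neglected term and has the same sign. Optimal truncation gives the order derivatives with uniform relative error $O(\nu^{-1/6}e^{-2\pi\nu})$, and this rate is sharp. Expansions with factorial error bounds are also obtained for complex order and argument, and for the $m$th order derivative, uniformly for $m\le|\nu|+|z|$.
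\end{abstract}

\section{Introduction}

Dunster \cite{Du} expressed the order derivatives of $J_\nu(z)$ and $Y_\nu(z)$ by means of the integrals
\begin{equation}
I_1=\int_z^\infty\frac{J_\nu(s)Y_\nu(s)}{s}\,ds,\quad
I_2=\int_0^z\frac{J_\nu^2(s)}{s}\,ds,\quad
I_3=\int_z^\infty\frac{Y_\nu^2(s)}{s}\,ds. \label{Ij}
\end{equation}
His main result \cite[Theorem 4.2]{Du} approximates these by integrals of Airy functions. It holds for large $\nu$, uniformly for $0<z<\infty$, with error factors $1+O(1/\nu)$. Further terms, complex arguments and explicit bounds are mentioned there as feasible, but are not derived.

Most later work concerns exact formulas: see \cite{Br} and \cite{GS} for closed forms, and \cite{GHM} for integral representations of higher derivatives. On the asymptotic side, Sher \cite{Sh} obtained complete joint expansions for real $\nu$ and $z$ which may be differentiated in either variable. Their remainders are given by order estimates. Closest to our method is the exact remainder formula of Nemes \cite{Ne} for the Anger--Weber function, which we discuss in \S2.

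Our main result, Theorem \ref{main}, expands the three integrals and the order derivatives to any number of terms. It has sharp two-sided error bounds, and does not require $\nu$ to be large. It rests on a Stieltjes representation with a positive semidefinite kernel (\S2), whose moments are elementary functions (\S3). The bounds and the optimal rate are proved in \S4. In \S5 we treat complex variables, Airy-type expansions and higher derivatives. No sharpness is claimed for the constants in that last section.

\section{Integral representations for the order derivatives}

We write $z=\nu x$ and $\vt=z\,\partial/\partial z=x\,\partial/\partial x$. A hat denotes $\partial/\partial\nu$ at fixed $z$. Let
\[
\cC=\alpha J_\nu(z)+\beta Y_\nu(z),\qquad \cD=\alpha' J_\nu(z)+\beta' Y_\nu(z),
\]
with coefficients independent of $\nu$ and $z$, so that $\vt^2\cC=(\nu^2-z^2)\cC$. For positive $\nu$ and $z$ put
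\[
\cI(\cC,\cD)=\alpha\alpha'+\beta\beta'-2\nu\int_z^\infty\frac{\cC(s)\cD(s)}{s}\,ds .
\]
Since $\int_0^\infty s^{-1}J_\nu^2(s)\,ds=1/(2\nu)$ \cite[p.~405]{Wa}, this covers all of (\ref{Ij}):
\begin{equation}
\cI(J,Y)=-2\nu I_1,\qquad \cI(J,J)=2\nu I_2,\qquad \cI(Y,Y)=1-2\nu I_3. \label{three}
\end{equation}

Watson's formula \cite[\S13.73]{Wa} states that $J_\nu\hat Y_\nu-Y_\nu\hat J_\nu=-2W/\pi$, where
\[
W(\nu,z)=2\int_0^\infty K_0(2z\sinh\tau)e^{-2\nu\tau}d\tau\qquad(\re z>0).
\]
Setting $\tau=\tau(\sigma)=\sinh^{-1}\sigma$ and rotating the path, we continue $W$ to $|\arg z|<\pi$, for all complex $\nu$:
\begin{equation}
W=2\int_0^{\infty e^{-i\gamma}}K_0(2z\sigma)e^{-2\nu\tau(\sigma)}\tau'(\sigma)\,d\sigma
\qquad\left(|\gamma|<\tfrac12\pi,\ |\arg z-\gamma|<\tfrac12\pi\right). \label{ray}
\end{equation}
On the ray $\sigma=re^{-i\gamma}$ we have $d\tau/dr=e^{-i\gamma}(1+\sigma^2)^{-1/2}$. Hence
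\begin{equation}
\arg\frac{d\tau}{dr}\ \text{lies between $-\gamma$ and $0$},\qquad \frac{d\tau}{dr}=O\Bigl(\frac1{1+r}\Bigr), \label{tau}
\end{equation}
locally uniformly in $\gamma$. We also define
\begin{equation}
U=\tfrac12\vt W,\qquad V=\tfrac12\vt^2W+(z^2-\nu^2)W. \label{UV}
\end{equation}
The first proposition follows from Watson's formula by a standard compatibility argument.

\begin{proposition}
For $|\arg z|<\pi$ and all $\nu$,
\begin{equation}
\hat\cC=U\cC-W\vt\cC,\qquad \vt\hat\cC=V\cC-U\vt\cC. \label{lax}
\end{equation}
For positive $\nu$ and $z$,
\begin{equation}
\cI(\cC,\cD)=W\,\vt\cC\,\vt\cD-U\,\vt(\cC\cD)+V\cC\cD. \label{form}
\end{equation}
\end{proposition}

\begin{proof}
Since $J_\nu\vt Y_\nu-Y_\nu\vt J_\nu=2/\pi$, there are unique functions $A,B$ with $\hat\cC=A\cC+B\vt\cC$ for all $\cC$. Watson's formula gives $B=-W$. Applying $\vt$, we get
\[
\vt\hat\cC=\{\vt A+(z^2-\nu^2)W\}\cC+(A-\vt W)\vt\cC .
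\]
The Wronskian does not depend on $\nu$, so the trace $2A-\vt W$ of this system vanishes. This proves (\ref{lax}).

By (\ref{lax}), the right side of (\ref{form}) equals $\cD\vt\hat\cC-\hat\cC\vt\cD$. Its $\vt$ derivative is $2\nu\cC\cD$, because $\vt^2\hat\cC=(\nu^2-z^2)\hat\cC+2\nu\cC$. As $z\to\infty$, (\ref{ray}) gives $zW\to\frac12\pi$ and $\vt W,\vt^2W=O(1/z)$. Hankel's expansions then show that the right side tends to $\alpha\alpha'+\beta\beta'$, as does the left.
\end{proof}

The next representation is the basis of our error bounds. In it, and below,
\[
k=K_{it}(tx),\qquad \vt k=txK_{it}'(tx).
\]
Both are real for positive $t$ and $x$. From $K_{it}(y)=\int_0^\infty e^{-y\cosh u}\cos(tu)\,du$ we have
\begin{equation}
|K_{it}(y)|\le K_0(\re y),\qquad |K_{it}'(y)|\le K_1(\re y)\qquad(\re y>0). \label{triv}
\end{equation}
For $\re x>0$ and $n\ge0$ we may therefore define
\begin{equation}
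(a_n,\,b_n,\,c_n)=\frac2\pi\int_0^\infty t^{2n}e^{-\pi t}\bigl(k^2,\ k\vt k,\ (\vt k)^2\bigr)\,dt. \label{mom}
\end{equation}

\begin{proposition}
For $\nu>0$, $\re x>0$ and $z=\nu x$,
\begin{equation}
\bigl(W,\ U,\ V-\nu(x^2-1)a_0\bigr)=\frac2\pi\int_0^\infty\frac{\nu e^{-\pi t}}{\nu^2+t^2}\bigl(k^2,\ k\vt k,\ (\vt k)^2\bigr)\,dt. \label{St}
\end{equation}
\end{proposition}

\begin{proof}
By analyticity we may take $x>0$. The function $f(\nu)=W(\nu,\nu x)$ is analytic for $|\arg\nu|<\pi$ and real for $\nu>0$. For $\re\nu\ge0$ choose $\gamma=\frac12\arg\nu$ in (\ref{ray}). Then $\re(\nu\tau)\ge0$ by (\ref{tau}), and so
\[
f(\nu)=O(1)\int_0^\infty K_0(|\nu|xr)\,r^{-1/2}dr=O(|\nu|^{-1/2})
\]
for both small and large $\nu$. We may thus integrate $2\nu f(w)/(w^2-\nu^2)$ around the right half of the $w$ plane, which gives
\[
f(\nu)=\frac2\pi\int_0^\infty\frac{\nu\re f(it)}{\nu^2+t^2}\,dt\qquad(\nu>0).
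\]
To evaluate $f(it)$, let $\gamma\to\frac12\pi$ in (\ref{ray}). Dominated convergence applies, since $|1+\sigma^2|\ge|1-r^2|$. The variable $\tau$ then runs from $0$ to $-\frac12\pi i$ and on to $\infty-\frac12\pi i$, so that
\[
f(it)=-2i\int_0^{\pi/2}K_0(2tx\sin v)e^{-2tv}dv+2e^{-\pi t}\int_0^\infty K_0(2tx\cosh u)e^{-2itu}du .
\]
Nicholson's product formula \cite[Eq.~(10.32.17)]{NIST},
\[
K_{it}^2(y)=2\int_0^\infty K_0(2y\cosh u)\cos(2tu)\,du,
\]
now yields $\re f(it)=e^{-\pi t}k^2$. This proves the formula for $W$. The other two follow from (\ref{UV}) and
\begin{equation}
\tfrac12\vt^2(k^2)=(\vt k)^2+t^2(x^2-1)k^2, \label{k2}
\end{equation}
which is a consequence of the modified Bessel equation.
\end{proof}

\textbf{Remark.} Nemes \cite[Theorem 1.1]{Ne} represented the Anger--Weber function $\mathbf A_\nu(\nu x)$ by a Stieltjes integral whose kernel is linear in $k$. The first component of (\ref{St}) can also be reached by inserting his formula in $W=2\pi\int_0^\infty\mathbf A_{2\nu}(2z\cosh u)\,du$. His kernel changes sign when $x<1$, and his bound by the first neglected term is confined to $x\ge1$. The three kernels in (\ref{St}) are the entries of a positive semidefinite matrix on both sides of the turning point $x=1$.

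\section{Series expansion of Watson's integral}

We now expand $W$ for complex variables, and in doing so evaluate the moments (\ref{mom}). Define rational numbers $\lambda_{n,j}$ by
\[
\tau'(\sigma)e^{2\nu\{\sigma-\tau(\sigma)\}}=\sum_{n=0}^\infty\sum_{j=0}^n\lambda_{n,j}\,\nu^j(-2\sigma)^{2n+j},
\]
so that $\lambda_{0,0}=1$, $\lambda_{1,0}=-\frac18$ and $\lambda_{1,1}=-\frac1{24}$. Put
\begin{equation}
W_0=\int_0^\infty\frac{du}{\nu+z\cosh u}=\frac{\cosh^{-1}(\nu/z)}{(\nu^2-z^2)^{1/2}},\qquad
W_n=\sum_{j=0}^n\lambda_{n,j}\,\nu^j\frac{\partial^{2n+j}W_0}{\partial\nu^{2n+j}}. \label{Wn}
\end{equation}
Each $W_n$ is elementary, homogeneous of degree $-2n-1$, and analytic at $z=\nu$. Let
\[
R_N=W-\sum_{n=0}^{N-1}W_n,\qquad \rho=|\nu|+|z|,\qquad \Lambda=\ln(2+\rho/|z|).
\]
For $0<\delta\le\frac12\pi$ let $Z_\delta$ be the set of $(\nu,z)$ with $z\ne0$ and
\[
|\arg\nu|\le\tfrac12\pi,\qquad|\arg z|\le\pi-\delta,\qquad|\arg z-\arg\nu|\le\pi-\delta .
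\]
We allow $\nu=0$, with $\arg0=0$. In $Z_\delta$ the values of the integrand in (\ref{Wn}) lie in a sector of opening $\pi-\delta$, and so
\begin{equation}
|W_0(\nu,z)|\asymp W_0(|\nu|,|z|)\asymp\Lambda/\rho. \label{size}
\end{equation}
From here on $C$ denotes positive constants depending at most on $\delta$.

\begin{lemma}\label{gev}
There is $\kappa_0=\kappa_0(\delta)\in(0,\frac14]$ with the following property. If $(\nu,z)\in Z_\delta$, $\rho\ge1$ and $|\mu-\nu|\le\kappa_0\rho/\Lambda$, then
\[
|\vt^lR_N(\mu,z)|\le C^{N+1}(2N)!\,\Lambda\rho^{-2N-1}\qquad(N\ge0,\ l=0,1,2).
\]
\end{lemma}

\begin{proof}
In (\ref{ray}) let $\gamma$ be the midpoint of the smallest interval containing $0$, $\arg\nu$ and $\arg z$. With $\kappa=\sin\frac12\delta$ we have $\re(\nu\sigma)\ge\kappa|\nu|r$ and $\re(z\sigma)\ge\kappa|z|r$ on the ray. In particular
\begin{equation}
|\vt^lK_0(2z\sigma)|\le C\int_0^\infty e^{-\kappa|z|r\cosh u}du. \label{K0}
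\end{equation}
Choose $r_0\le\frac14$ so that $|\tau(w)-w|\le\frac12\kappa|w|$ for $|w|\le2r_0$, and expand
\[
g(\epsilon)=\tau'(\epsilon\sigma)e^{-2\mu\tau(\epsilon\sigma)/\epsilon}=\sum_{n=0}^\infty g_n\epsilon^{2n},\qquad
g_n=e^{-2\mu\sigma}\sum_{j=0}^n\lambda_{n,j}\mu^j(-2\sigma)^{2n+j}.
\]
Integrating $g(1)$ and $g_n$ against $2K_0(2z\sigma)\,d\sigma$ gives $W(\mu,z)$ and $W_n(\mu,z)$ respectively. On $|\epsilon|=2r_0/r$ we have
\[
|g|\le H:=2\exp(-\kappa|\nu|r+3\kappa_0\rho r),
\]
whence $|g_n|\le H(r/2r_0)^{2n}$. It follows that $2H(r/r_0)^{2N}$ bounds $|g(1)-\sum_{n<N}g_n|$ for $r\le r_0$, and bounds $|\sum_{n<N}g_n|$ for $r\ge r_0$. Take $\kappa_0\le\kappa/6$. By (\ref{K0}) and (\ref{size}), these two parts contribute to $\vt^lR_N$ at most
\[
\frac{C(2N)!}{r_0^{2N}}\int_0^\infty\frac{du}{\{\frac12\kappa(|\nu|+|z|\cosh u)\}^{2N+1}}\le C^{N+1}(2N)!\,\Lambda\rho^{-2N-1}.
\]

What remains is
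\[
X_l=2\int_{r\ge r_0}\vt^lK_0(2z\sigma)\,e^{-2\mu\tau}d\tau .
\]
By (\ref{tau}), $\re(\nu\tau)$ is nondecreasing along the ray, so here it is at least $\frac12\kappa r_0|\nu|$. Also $|\tau|\le C\ln(2+r)\le C(\Lambda+|z|r/\rho)$, which gives $|(\mu-\nu)\tau|\le C\kappa_0(\rho+|z|r)$. For $\kappa_0$ small enough there is thus $\kappa_1=\kappa_1(\delta)>0$ with
\[
|e^{-2\mu\tau}|\,e^{-\kappa|z|r}\le e^{-\kappa_1(\rho+|z|r)}\qquad(r\ge r_0).
\]
If $l\ge1$ or $|z|\ge\frac12$, then $|\vt^lK_0(2z\sigma)|\le Ce^{-\kappa|z|r}$ for $r\ge r_0$. Hence
\[
|X_l|\le Ce^{-\kappa_1\rho}\int_{r_0}^\infty e^{-\kappa_1|z|r}\frac{dr}r\le C\Lambda e^{-\kappa_1\rho}.
\]
If $l=0$ and $|z|<\frac12$, then $|\mu|\ge\frac14$. Integration by parts gives
\[
\mu X_0=\bigl[K_0(2z\sigma)e^{-2\mu\tau}\bigr]_{r=r_0}+\int_{r_0}^\infty\vt K_0(2z\sigma)\,e^{-2\mu\tau}\frac{dr}r ,
\]
and the same bound follows. Finally, $e^{-\kappa_1\rho}\le(2N+1)!\,(\kappa_1\rho)^{-2N-1}$.
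\end{proof}

Fix $x>0$ and let $\nu\to\infty$ in both (\ref{St}) and Lemma \ref{gev}. Uniqueness of asymptotic expansions, together with (\ref{k2}), gives the following.

\begin{corollary}
The moments (\ref{mom}) are the elementary functions
\[
a_n=(-1)^nW_n(1,x),\qquad b_n=\tfrac12\vt a_n,\qquad c_n=\tfrac12\vt^2a_n+(1-x^2)a_{n+1}.
\]
They continue analytically to $|\arg x|<\pi$.
\end{corollary}

The first few are
\begin{gather*}
a_0=\frac{\cosh^{-1}(1/x)}{(1-x^2)^{1/2}}=\frac{\cos^{-1}(1/x)}{(x^2-1)^{1/2}},\qquad b_0=\frac{x^2a_0-1}{2(1-x^2)},\\
c_0=\frac{2-23x^2+3x^2(4+3x^2)a_0}{24(1-x^2)^2},\qquad a_1=\frac{2+13x^2-3x^2(4+x^2)a_0}{24(1-x^2)^3}.
\end{gather*}
The singularities at $x=1$ are removable.

\section{Uniform expansions with sharp error bounds}

The terms of our expansions are
\begin{equation}
S_n(\cC,\cD)=\frac{a_n\,\vt\cC\,\vt\cD-b_n\,\vt(\cC\cD)+c_n\,\cC\cD}{\nu^{2n+1}},\qquad
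T_n=\frac{b_n\cC-a_n\vt\cC}{\nu^{2n+1}}. \label{terms}
\end{equation}
The coefficients are evaluated at $x$ and the cylinder functions at $z=\nu x$. No quadrature is needed to compute them. By (\ref{three}), the first part of the following theorem expands $I_1$, $I_2$ and $I_3$.

\begin{theorem}\label{main}
Let $\nu>0$, $x>0$ and $N\ge0$, and let $\cC$ and $\cD$ be real and not identically zero. Then
\[
\cI(\cC,\cD)=\nu(x^2-1)a_0\,\cC\cD+\sum_{n=0}^{N-1}(-1)^nS_n(\cC,\cD)+(-1)^N\varepsilon_N(\cC,\cD),
\]
where
\begin{gather}
0<\varepsilon_N(\cC,\cC)<S_N(\cC,\cC), \label{env}\\
|2\varepsilon_N(\cC,\cD)-S_N(\cC,\cD)|\le\{S_N(\cC,\cC)S_N(\cD,\cD)\}^{1/2}. \label{mixed}
\end{gather}
For fixed $x$ and $N$, the ratio $\varepsilon_N(\cC,\cC)/S_N(\cC,\cC)$ tends to $0$ as $\nu\to0$ and to $1$ as $\nu\to\infty$, so both sides of (\ref{env}) are sharp. Moreover
\begin{equation}
\hat\cC=\sum_{n=0}^{N-1}(-1)^nT_n+(-1)^N\hat\varepsilon_N, \label{der}
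\end{equation}
where
\begin{equation}
|2\hat\varepsilon_N-T_N|\le\Bigl\{T_N^2+\frac{a_Nc_N-b_N^2}{\nu^{4N+2}}\,\cC^2\Bigr\}^{1/2}. \label{derb}
\end{equation}
\end{theorem}

\begin{proof}
Put
\[
w_\cC(t)=\cC\,\vt k-k\,\vt\cC,\qquad q(t)=\frac{\nu^2}{\nu^2+t^2},\qquad d\chi_n=\frac{2t^{2n}e^{-\pi t}}{\pi\nu^{2n+1}}\,dt .
\]
By (\ref{mom}), $S_n=\int_0^\infty w_\cC w_\cD\,d\chi_n$ and $T_n=\int_0^\infty k\,w_\cC\,d\chi_n$. Insert (\ref{St}) in (\ref{lax}) and (\ref{form}), and use
\[
\frac{\nu}{\nu^2+t^2}=\sum_{n=0}^{N-1}\frac{(-t^2)^n}{\nu^{2n+1}}+\frac{(-t^2)^N}{\nu^{2N+1}}\,q(t).
\]
This gives both expansions, with the exact remainders
\begin{equation}
\varepsilon_N(\cC,\cD)=\int_0^\infty q\,w_\cC w_\cD\,d\chi_N,\qquad \hat\varepsilon_N=\int_0^\infty q\,k\,w_\cC\,d\chi_N. \label{exact}
\end{equation}
As $t\to0$ we have $k\to\infty$ and $\vt k\to-1$, so these two functions of $t$ are linearly independent. Since $\cC$ and $\vt\cC$ do not vanish together, $w_\cC\not\equiv0$. Now $0<q<1$ gives (\ref{env}).

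Next, $|2q-1|\le1$, so the Cauchy--Schwarz inequality gives (\ref{mixed}). It also gives $(2\hat\varepsilon_N-T_N)^2\le\nu^{-2N-1}a_NS_N(\cC,\cC)$, which by (\ref{terms}) is (\ref{derb}).

Finally, $\nu^{2N+1}S_N(\cC,\cC)$ is a positive definite form in $(\cC,\vt\cC)$ whose coefficients do not depend on $\nu$. By dominated convergence, the coefficients of the form $\nu^{2N+1}\varepsilon_N(\cC,\cC)$ tend to these as $\nu\to\infty$, and to zero as $\nu\to0$.
\end{proof}

\textbf{Remark.} There is no pair $\nu,N$ for which (\ref{derb}) can be replaced by $|\hat\varepsilon_N|\le|T_N|$ for all $\cC$ and $x$. Otherwise, choosing at each $x$ a cylinder function with $T_N=0$, we would get $W_N\vt R_N=R_N\vt W_N$, and $R_N/W_N$ would be independent of $x$. But (\ref{St}) gives $0<1-R_N/W_N<a_{N+1}/(\nu^2a_N)$. The last quantity tends to zero as $x\to\infty$, because $x^{2n+1}a_n\to(2/\pi)\int_0^\infty y^{2n}K_0^2(y)\,dy$.

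\medskip
To find the uniform size of the errors we need bounds for $k$. These are of a familiar type, and we include the short proof.

\begin{lemma}\label{Kb}
Let $x>0$. For $0<t\le2$ we have $t|k|+|\vt k|\le C$. For $t\ge2$ we have
\[
t^{2/3}k^2+|k\vt k|+t^{-1}(\vt k)^2\le Ce^{-\pi t}.
\]
\end{lemma}

\begin{proof}
In the variable $u=\ln x$ we have $k''+pk=0$, with $p=t^2(1-x^2)$. For $x\ge1$ the recessive solution $k$ is positive, decreasing and convex in $u$. Thus $k$ and $|k'|$ decrease there, and it suffices to treat $x\le1$.

The function $E=k'^2+pk^2$ decreases from $E_0=t^2|\Gamma(it)|^2=\pi t/\sinh\pi t$ at $x=0$. Hence $k'^2\le E_0$. For $t\le2$ we also get $|k|\le C/t$ on $x\le\frac12$, and then on $\frac12\le x\le1$ by integrating $k'$.

For $t\ge2$ let $x_0^2=1-t^{-2/3}$. On $x\le x_0$ we have $p\ge t^{4/3}$, $|p'|\le2p^{3/2}$, and
\[
\int p^{-1/4}|(p^{-1/4})''|\,du\le Ct^{-1}(1-x_0^2)^{-3/2}=C .
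\]
The Liouville--Green theorem \cite[Chap.~6, Theorem 2.2]{Ol} therefore gives $E\le CE_0p^{1/2}/t\le Cp^{1/2}e^{-\pi t}$, which proves the bounds on this interval. The interval $x_0\le x\le1$ has length $O(t^{-2/3})$ in $u$, and on it $k'^2\le E(x_0)\le Ct^{2/3}e^{-\pi t}$. Integrating $k'$ completes the proof.
\end{proof}

Since $\hat\cC$ has zeros, we measure its error against the envelope of the leading term $-W_0\vt\cC$, namely
\[
\cE=|W_0|\,(|\vt\cC|+\omega|\cC|),\qquad \omega=|z^2-\nu^2|^{1/2}+\rho^{2/3}.
\]
For $\cC=J_\nu$ or $Y_\nu$, with $0<x\le1$ and $\nu$ large, the Airy approximations (\ref{olver}) below give $|\vt\cC|\asymp\omega|\cC|$. In that range $\cE\asymp|\hat\cC|$.

\begin{theorem}
The following hold as $\nu\to\infty$, uniformly for $0<x<\infty$.

(i) For fixed $N\ge1$, $\hat\varepsilon_N=O(\rho^{-2N})\cE$. The $N$-term approximations to $I_2$ and $I_3$ have relative error $O(\nu^{1-2N})$, and that to $I_1$ has absolute error $O(\nu^{-1}\rho^{-2N})$.

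(ii) For $N=\lceil\pi\nu\rceil$, $\hat\varepsilon_N=O(\nu^{-1/6}e^{-2\pi\nu})\cE$.

(iii) No truncation improves on this. For $\cC=J_\nu$ and $x=1$ we have $|\hat\varepsilon_N|\ge C^{-1}\nu^{-1/6}e^{-2\pi\nu}\cE$ for every $N\ge0$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{Kb} and (\ref{triv}), $a_N$, $b_N$ and $c_N$ are $O((1+x)^{-2N-1})$. With (\ref{derb}) and (\ref{size}) this gives the first assertion. It also gives
\[
S_N(\cC,\cC)=O(\rho^{-2N-1})\{\cC^2+(\vt\cC)^2\}.
\]
In the variable $v=\rho\ln(s/z)$, Bessel's equation has a bounded coefficient on $|v|\le1$. Hence $\cC^2+\rho^{-2}(\vt\cC)^2\le C\rho\int s^{-1}\cC^2(s)\,ds$, where the integral may be taken over either $-1\le v\le0$ or $0\le v\le1$. The claims for $I_2$ and $I_3$ now follow from (\ref{env}). For $I_1$ use (\ref{mixed}) and the estimate $(|J_\nu|+|\vt J_\nu|)(|Y_\nu|+|\vt Y_\nu|)=O(\rho)$, which comes from the leading terms of (\ref{olver}).

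(ii) From (\ref{exact}),
\begin{equation}
|\hat\varepsilon_N|\le|\vt\cC|\int_0^\infty|k|^2d\chi_N+|\cC|\int_0^\infty|k\vt k|\,d\chi_N. \label{split}
\end{equation}
For our choice of $N$ and fixed $a$, Stirling's formula gives
\[
\Gamma(2N+a)(2\pi\nu)^{-2N}\asymp\nu^{a-1/2}e^{-2\pi\nu}.
\]
By Lemma \ref{Kb}, the two integrals are therefore $O(\nu^{-7/6}e^{-2\pi\nu})$ and $O(\nu^{-1/2}e^{-2\pi\nu})$, the range $t\le2$ contributing only $O((2/\nu)^{2N})$. This suffices for $x\le2$, where $1/W_0=O(\nu)$ and $\omega\ge\nu^{2/3}$.

For $x\ge2$ put $y=tx$. By (\ref{triv}), $k^2\le Cy^{-1}e^{-2y}$ and $|k\vt k|\le C(1+y^{-1})e^{-2y}$. As $\pi+2x>7$, both integrals are $O(z^{-1})(2N)!\,(7\nu)^{-2N}$. This suffices because $7>2\pi$ and $1/W_0=O(z)$.

(iii) At $x=1$ the quantities $k$, $-\vt k$, $J_\nu$ and $\vt J_\nu$ are all positive, so $|\hat\varepsilon_N|\ge\vt J_\nu\int_0^\infty qk^2d\chi_N$. By \cite[\S10.19(iii)]{NIST}, $K_{it}(t)\asymp t^{-1/3}e^{-\pi t/2}$ for large $t$, and $\cE\asymp\vt J_\nu/\nu$. Setting $t=\nu e^v$ and keeping only $|v|\le\nu^{-1/2}$, we find
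\[
\int_0^\infty qk^2d\chi_N\ge\frac{e^{-2\pi\nu}}{C\nu^{2/3}}\int_{-\nu^{-1/2}}^{\nu^{-1/2}}e^{(2N+1-2\pi\nu)v}dv\ge\frac{e^{-2\pi\nu}}{C\nu^{7/6}},
\]
whatever the value of $N$.
\end{proof}

The bounds are already useful at $\nu=x=1$. There
\[
(a_0,b_0,c_0)=\bigl(1,-\tfrac13,\tfrac2{15}\bigr),\qquad(a_1,b_1,c_1)=\bigl(\tfrac2{105},-\tfrac4{315},\tfrac{32}{3465}\bigr).
\]
With $N=1$, Theorem \ref{main} gives $0.2194<2I_2<0.2270$ and $-0.4719<\hat J_1(1)<-0.4599$. The exact values are $1-J_0^2(1)-J_1^2(1)=0.2208\ldots$ and $J_0(1)+\frac12\pi Y_1(1)=-0.4619\ldots$.

\section{Complex variables and higher derivatives}

In this section the coefficients of $\cC$ may be complex, so the Hankel functions are included. We first give an explicit bound for complex argument.

\begin{theorem}
For $\nu>0$, $\re z\ge0$, $z\ne0$ and $N\ge1$, the remainder in (\ref{der}) satisfies
\[
|\hat\varepsilon_N|\le\frac{6\,(2N-1)!}{(\pi\nu)^{2N}}\left\{\frac{|\vt\cC|}{|\nu+z|}+\frac{N|\cC|}{\pi\nu}\right\}.
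\]
\end{theorem}

\begin{proof}
With $y=tx$, we claim that
\begin{equation}
|t+y|\,|k|^2+\frac{|\vt k|^2}{|t+y|}\le2\pi\coth\pi t\qquad(\re y\ge0,\ y\neq0). \label{sub}
\end{equation}
For fixed $t$ the left side is bounded and subharmonic in the half plane, so it is enough to take $y=\pm ir$ with $r>0$. There $\vt^2k=-pk$ with $p=t^2+r^2$, and the left side is $p^{1/2}G$, where $G=|k|^2+|\vt k|^2/p$. The function $G$ decreases in $r$ from the limit $|\Gamma(it)|^2\cosh\pi t$. Hence $tG\le\pi\coth\pi t$.

Nicholson's integral \cite[Eq.~(10.9.30)]{NIST} gives
\[
|k|^2=2\int_0^\infty K_0(2r\sinh u)\cos(2tu)\,du.
\]
Therefore $|k|^2\le\pi/(2r)$ and $\vt^2|k|^2\le2\int_0^\infty sK_0(s)\,ds=2$. Since $G=2|k|^2+\vt^2|k|^2/(2p)$, we get $rG\le\pi+1/(2t)\le\frac32\pi\coth\pi t$. The bounds for $tG$ and $rG$ prove (\ref{sub}).

Thus $|k|^2\le2\pi\coth(\pi t)/(t|1+x|)$ and $|k\vt k|\le\pi\coth\pi t$. Insert these in (\ref{split}), which holds for $\re x>0$, and use
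\[
\int_0^\infty t^{s-1}e^{-\pi t}\coth(\pi t)\,dt=\frac{\Gamma(s)}{\pi^s}\Bigl\{1+2\sum_{j\ge1}(2j+1)^{-s}\Bigr\}<\frac{3\Gamma(s)}{2\pi^s}\qquad(s\ge2).
\]
The case $\re x=0$ follows by continuity.
\end{proof}

Next we pass to Airy functions. Let $\zeta$ be Olver's variable, given by $\frac23\zeta^{3/2}=\cosh^{-1}(1/x)-(1-x^2)^{1/2}$ on $(0,1)$ and by continuation elsewhere. Put $\varphi=\{4\zeta/(1-x^2)\}^{1/4}$. Let $\cC$ be one of $J_\nu$, $Y_\nu$, $H_\nu^{(1)}$, $H_\nu^{(2)}$, and let $\cA=\alpha\mathrm{Ai}-\beta\mathrm{Bi}$. Both $\cA$ and $\cA'$ are evaluated at $\nu^{2/3}\zeta$. Olver's expansions (\cite{Ol54}, \cite[Chap.~11, \S10]{Ol}, \cite[\S10.20]{NIST}) read
\begin{equation}
\begin{aligned}
\cC&\sim\varphi\sum_{s\ge0}\nu^{-2s}\bigl\{\nu^{-1/3}A_s(\zeta)\cA+\nu^{-5/3}B_s(\zeta)\cA'\bigr\},\\
\vt\cC&\sim-\frac2\varphi\sum_{s\ge0}\nu^{-2s}\bigl\{\nu^{-1/3}C_s(\zeta)\cA+\nu^{1/3}D_s(\zeta)\cA'\bigr\},
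\end{aligned}\label{olver}
\end{equation}
as $\nu\to+\infty$, uniformly for $|\arg x|\le\pi-\delta$. After $n$ terms the errors in $\omega\cC$ and $\vt\cC$ are $O(\nu^{-2n})(|\vt\cC|+\omega|\cC|)$. Also $A_0=D_0=1$, and each $\varphi^2B_s$ is bounded.

\begin{corollary}
For fixed $N\ge1$, as $\nu\to+\infty$, uniformly for $|\arg x|\le\pi-\delta$,
\[
\hat\cC=\frac{\cA'}{\nu^{2/3}}\sum_{s=0}^{N-1}\frac{F_s}{\nu^{2s}}+\frac{\cA}{\nu^{4/3}}\sum_{s=0}^{N-1}\frac{G_s}{\nu^{2s}}+O(\nu^{-2N})\cE,
\]
where, with $B_{-1}=0$,
\begin{align*}
F_s&=\sum_{n=0}^s(-1)^n\bigl(2\varphi^{-1}a_nD_{s-n}+\varphi b_nB_{s-n-1}\bigr),\\
G_s&=\sum_{n=0}^s(-1)^n\bigl(2\varphi^{-1}a_nC_{s-n}+\varphi b_nA_{s-n}\bigr).
\end{align*}
\end{corollary}

\begin{proof}
By (\ref{lax}), $(-1)^N\hat\varepsilon_N=\frac12\cC\,\vt R_N-R_N\vt\cC$. Lemma \ref{gev} and (\ref{size}) show that this is $O(\rho^{-2N})\cE$. Since $W_n=R_n-R_{n+1}$, they also show that $a_n,b_n=O(a_0)$. Now substitute $N-n$ terms of (\ref{olver}) in $T_n$ and collect powers of $\nu$. The surplus terms, which contain $B_{N-n-1}$, are $O(\nu^{-2N})\cE$ because $\varphi^2B_s$ is bounded.
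\end{proof}

Finally we allow complex order and repeated differentiation. Let $\tilde W=\sum_{n<N}W_n$, and form $\tilde U,\tilde V$ from it as in (\ref{UV}). Starting from $P_0=1$ and $Q_0=0$, define elementary functions of $(\nu,z)$ by
\[
P_{m+1}=\frac{\partial P_m}{\partial\nu}+\tilde UP_m+\tilde VQ_m,\qquad
Q_{m+1}=\frac{\partial Q_m}{\partial\nu}-\tilde WP_m-\tilde UQ_m .
\]
The envelope $\cE=\cE_1$ generalizes to
\[
\cE_m=|W_0|^m\omega_m^{m-1}(|\vt\cC|+\omega_m|\cC|),\qquad\omega_m=|z^2-\nu^2|^{1/2}+(m\rho^2)^{1/3}.
\]

\begin{theorem}\label{high}
There is a constant $M=M(\delta)$ such that
\[
\left|\frac{\partial^m\cC}{\partial\nu^m}-P_m\cC-Q_m\vt\cC\right|\le\Bigl(\frac{MN}\rho\Bigr)^{2N}M^m\cE_m
\]
whenever $(\nu,z)\in Z_\delta$, $1\le m\le\rho$ and $1\le N\le\rho/M$.
\end{theorem}

\begin{proof}
Fix $z$, and regard $\mathbf y=(\cC,\vt\cC)^T$ as a function of the order $\mu$. By (\ref{lax}),
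\[
\frac{d\mathbf y}{d\mu}=\mathbf L\mathbf y,\qquad\mathbf L=\begin{pmatrix}U&-W\\V&-U\end{pmatrix}.
\]
Let $\tilde{\mathbf y}$ solve the system whose matrix $\tilde{\mathbf L}$ is formed from $\tilde U,\tilde V,\tilde W$, with $\tilde{\mathbf y}(\nu)=\mathbf y(\nu)$. By induction, the first component of $\tilde{\mathbf y}^{(m)}(\nu)$ is $P_m\cC+Q_m\vt\cC$.

We compare the two solutions on the disc $|\mu-\nu|\le r=\kappa_0m\rho/(\Lambda\omega_m)$. Since $m\le\rho$ we have $m\le\omega_m$, so Lemma \ref{gev} applies throughout the disc. Also $\rho r\le\omega_m^2$, and hence $|z^2-\mu^2|\le4\omega_m^2$ there. In the norm $\|\mathbf y\|=|y_1|+|y_2|/\omega_m$, the lemma therefore gives
\[
r\|\mathbf L\|\le Cm,\qquad r\|\mathbf L-\tilde{\mathbf L}\|\le Cm\eta,\qquad\eta=(CN/\rho)^{2N}.
\]
For $M$ large enough $\eta\le1$. Gronwall's inequality along the radii then yields $\|\mathbf y-\tilde{\mathbf y}\|\le\eta e^{Cm}\|\mathbf y(\nu)\|$ on the disc. Cauchy's estimate for the $m$th derivative multiplies this by $m!\,r^{-m}$, which is at most $(C|W_0|\omega_m)^m$ by (\ref{size}).
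\end{proof}

For fixed $m$ and $N$ the error is thus $O(\rho^{-2N})\cE_m$ when either the order or the argument is large. With $N=\lfloor\rho/(eM)\rfloor$ it is at most $e^{-2N}M^m\cE_m$, and the factor $e^{-2N}M^m$ is exponentially small for all $m$ up to a fixed positive multiple of $\rho$.

Every pair $(\nu,z)$ with $z\ne0$ can be reduced to this case. The substitutions $\nu\to-\nu$ and $z\to ze^{j\pi i}$ ($j$ an integer) bring it into the region $\re\nu\ge0$, $|\arg z-\frac12\arg\nu|\le\frac12\pi$, which lies in $Z_{\pi/4}$. The connection coefficients \cite[\S\S10.4, 10.11]{NIST} are trigonometric polynomials in $\nu\pi$, so Leibniz's rule expresses the order derivatives in terms of those in Theorem \ref{high}.

\end{document}
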